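\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{A Short Proof of Nonfixation for Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shellef proved that activated random walks of density greater than one
do not fixate on any infinite connected graph of bounded degree,
whatever the sleep rate. We give a short proof of this theorem, of the
deterministic criterion behind it, and of its version for ergodic
occupations of $\mathbb{Z}^d$, each in at least its original
generality. The criterion follows by comparing the first and last
values of one bounded martingale, defined on the particle system
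itself. No auxiliary process, abelian property or quantitative random
walk estimate is needed.
\end{abstract}

\keywords{Activated random walk, nonfixation, martingale}
\subjclass[2020]{60K35}

\maketitle

\section{Introduction}

In the activated random walk (ARW) model, each vertex of a graph starts
with finitely many particles, all of them \emph{active}. An active
particle takes random walk steps at rate one. When it has a vertex to
itself it may also become \emph{sleeping}, which happens at rate
$\lambda\in(0,\infty]$, and it then waits until another particle
arrives and wakes it. The system is \emph{nonfixating} if, almost
surely, active particles visit every vertex infinitely often.

A vertex has room for only one sleeping particle, so one expects
nonfixation whenever the density exceeds one. \citet{RS} proved this on
$\mathbb{Z}$, and \citet{Sh} proved it on all infinite connected graphs
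of bounded degree, for uncorrelated occupations of bounded variance.
Shellef's proof has three stages. The ARW is first coupled with an
internal aggregation process. That process is then analyzed with the
ghost walks of \citet{LBG}, through a stochastic domination and two
deviation bounds. Finally, a sum of hitting probabilities is shown to
diverge, using an exit time estimate based on effective conductance and
the Carne--Varopoulos bound. \citet{ST} use ghost walks to go below
density one on certain transitive graphs, and in that setting they
obtain the divergence much more quickly, by reversing paths. A
different proof, by mass transport, is due to \citet{AGG}; it applies
to iid occupations of unimodular transitive graphs. On $\mathbb{Z}^d$,
\citet{CRS} simplified that argument and also treated density exactly
one. See \citet{Ro} for a survey of the lattice case.

Here we replace the first two stages by a single computation. Attach to
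a particle at $x$ the factor $1-\theta p(x)$, where $p$ is a hitting
probability of the root. Since $p$ is harmonic, the product of the
factors is a martingale. If there are many particles, the product
starts small. Since particles come to rest at distinct vertices, it can
end equally small only if many of them reach the root. This gives
Theorem~\ref{thm:criterion}, which contains Shellef's deterministic
criterion (his Theorem~2.3). For the third stage, a few lines using
only stationarity suffice; they are in the appendix. We deduce his
theorem for networks (his Theorem~3.1) in
Theorem~\ref{thm:main}, with no need for reversibility or for a lower
bound on conductances. His theorem for ergodic occupations (his
Theorem~3.4) is our Theorem~\ref{thm:ergodic}, proved without Green
function asymptotics or a pointwise ergodic theorem. We do not revisit
his separate results on fixation at $\lambda=\infty$.

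The form of the criterion, including the quantities $\Lambda$, $\Omega$
and $\Delta$ below, is Shellef's. The method also has close relatives.
\citet{JLS} study internal aggregation through \emph{sums} of a
harmonic function over the particles, and \citet{AG} derive exponential
bounds for that model from ghost walks. Martingales that are products
over particles are classical for branching processes \citep{Ne}. Our
contribution is to apply such a product directly to the infinite ARW.

\section{Notation and the Deterministic Criterion}

Let $S$ be a countable set of vertices, $P$ any transition kernel on
$S$, and $\eta_0:S\to\{0,1,2,\dots\}$ an initial occupation. Every
particle carries an independent rate one Poisson clock. When the clock
of an active particle at $x$ rings, the particle jumps to a vertex
freshly drawn from $P(x,\cdot)$. Like \citet{Sh}, we take for granted
that the process is well defined, with finitely many arrivals at a
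vertex in finite time. We write $\mathbb{E}$ for its expectation.

Say that a particle \emph{rests} at $x$ if it makes finitely many jumps
and ends at $x$. We use two properties of the process, both valid for
every $\lambda\in(0,\infty]$.
\begin{enumerate}
\item[(a)] Particles jump one at a time. Given the history before a
jump and the particle making it, the destination has law $P(x,\cdot)$,
where $x$ is the position of that particle. In particular, each
particle traces an initial segment, finite or infinite, of a Markov
chain with kernel $P$.
\item[(b)] Almost surely, no two particles rest at the same vertex.
\end{enumerate}
Property (a) comes from the definition. Property (b) holds because two
particles sharing a vertex forever would stay active while their clocks
went on ringing.

Fix a root $\zero\in S$ and let $N$ be the number of distinct particles
that are ever at $\zero$. The system is \emph{nonfixating at $\zero$}
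if, for every $\lambda$, active particles almost surely visit $\zero$ at
infinitely many distinct times. As $\eta_0(\zero)$ is finite, it
suffices for this that $N=\infty$ almost surely.

For a finite set $A\ni\zero$, let $p_A(x)$ be the probability that the
chain with kernel $P$, started at $x$, hits $\zero$ before
$S\setminus A$. Thus $p_A(\zero)=1$ and $p_A=0$ off $A$. Set
\[
\Lambda_A=\sum_{x}p_A(x),\qquad
\Omega_A=\sum_{x}\eta_0(x)p_A(x),\qquad
\Delta_A=\Omega_A-\Lambda_A ,
\]
and note that $\Lambda_A\ge1$.

\begin{theorem}\label{thm:criterion}
For every sleep rate and every finite $A\ni\zero$,
\begin{equation}\label{eq:bound}
\mathbb{E}\bigl[2^{-N}\bigr]\le
\exp\Bigl(\frac14-\frac{\Delta_A}{2\sqrt{\Lambda_A}}\Bigr).
\end{equation}
Consequently, if $\sup_A\Delta_A/\sqrt{\Lambda_A}=\infty$, the system is
nonfixating at $\zero$.
\end{theorem}

\begin{proof}
Drop the subscript $A$. Put $\theta=1/(2\sqrt\Lambda)\le1/2$ and
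$D=\{x\ne\zero:p(x)>0\}$, so that $Pp=p$ on $D$. We will use
\begin{equation}\label{eq:elem}
e^{-u-u^2}\le1-u\le e^{-u},\qquad 0\le u\le1/2 .
\end{equation}

Watch each of the finitely many particles that start in $A$ until the
first time, possibly time $0$, at which it is outside $D$. This has no
effect on the dynamics. The set $D$ is finite and $\zero$ is accessible
from each of its vertices, so the chain leaves $D$ almost surely. Hence
we see only finitely many jumps. Let $Y_i(n)$ be the position at which
particle $i$ was last seen, once we have seen $n$ jumps in total (or
all of them, if there are fewer). Define
\[
Z_n=\prod_i\bigl(1-\theta p(Y_i(n))\bigr)\in[0,1].
\]
The $n$th jump, if there is one, starts in $D$ and affects only one
factor. By (a) and $Pp=p$, it preserves the conditional mean of that
factor. So $Z_n$ is a bounded martingale, and its final value
$Z_\infty$ satisfies
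\begin{equation}\label{eq:start}
\mathbb{E}[Z_\infty]=Z_0
=\prod_{x\in A}\bigl(1-\theta p(x)\bigr)^{\eta_0(x)}\le e^{-\theta\Omega}.
\end{equation}

Now sort the factors of $Z_\infty$ by where the particle was last seen.
At most $N$ particles were last seen at $\zero$, and each contributes
$1-\theta\ge1/2$. Those last seen in $D$ rest there, at distinct
vertices by (b). All others contribute $1$. Therefore
\begin{equation}\label{eq:end}
Z_\infty\ge2^{-N}\prod_{x\in D}\bigl(1-\theta p(x)\bigr)
\ge2^{-N}e^{-\theta\Lambda-\theta^2\Lambda},
\end{equation}
by \eqref{eq:elem} and $p^2\le p$. Together, \eqref{eq:start} and
\eqref{eq:end} give
$\mathbb{E}[2^{-N}]\le e^{\theta^2\Lambda-\theta\Delta}$, which is
\eqref{eq:bound}.

The left side of \eqref{eq:bound} does not depend on $A$. If the
supremum is infinite, then $\mathbb{E}[2^{-N}]=0$, that is, $N=\infty$
almost surely.
\end{proof}

\begin{remark}\label{rem:monotone}
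A path that reaches $\zero$ does so through finitely many vertices.
Hence $p_{A_m}\uparrow p_A$ whenever $A_m\uparrow A$, even if $A$ is
infinite. By monotone convergence, \eqref{eq:bound} extends to
infinite sets with $\Lambda_A<\infty$.
\end{remark}

\begin{remark}
\citet[Remark~2.2]{Sh} also allows variants of ARW in which, in place
of (b), one knows only that a vertex holding two or more particles will
later emit one. These are covered too. Relabel the particles as the
process runs, so that they leave each vertex in order of arrival. This
preserves (a) and the times of the visits to $\zero$. If two particles
rested at $x$, then $x$ would emit infinitely often, although only
finitely many particles are ahead of these two in the queue. So (b)
holds.
\end{remark}

\section{Random Initial Occupations}

Now let $\eta_0$ be random, with law $\mathbf{P}$ and expectation
$\mathbf{E}$. Throughout this section we assume:
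\begin{equation}\label{eq:H}
\begin{gathered}
\text{$S$ is infinite, $P$ is irreducible, and}\\
\text{$\pi P=\pi$ for some bounded $\pi:S\to(0,\infty)$.}
\end{gathered}
\end{equation}
For the random walk on a network with conductances $c$, the weights
$\pi(x)=\sum_y c(x,y)$ are stationary. So \eqref{eq:H} holds on every
infinite connected network with bounded vertex weights. This includes
infinite connected graphs of bounded degree, and all the
$\gamma$-bounded networks of \citet{Sh}, in which weights and
conductances lie in $(\gamma,\gamma^{-1})$.

Given a root $\zero$, choose any finite sets $A_m\uparrow S$ containing
it, and abbreviate the subscript $A_m$ to $m$. By
Remark~\ref{rem:monotone} and Lemma~\ref{lem:hit},
\begin{equation}\label{eq:diverge}
\Lambda_m\to\infty .
\end{equation}
It will be enough to prove that, for each choice of root,
\begin{equation}\label{eq:goal}
\Delta_m/\sqrt{\Lambda_m}\to\infty\quad\text{in $\mathbf{P}$-probability}.
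\end{equation}
Indeed, the supremum in Theorem~\ref{thm:criterion} is then almost
surely infinite, and there are only countably many roots.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. Suppose that the variables $\eta_0(x)$, $x\in S$,
are uncorrelated, with means at least $1+\epsilon$ and variances at
most $V$, where $\epsilon>0$ and $V<\infty$. Then for
$\mathbf{P}$-almost every $\eta_0$ the system is nonfixating at every
vertex.
\end{theorem}

\begin{proof}
The variable $\Delta_m=\sum_x(\eta_0(x)-1)p_m(x)$ has mean at least
$\epsilon\Lambda_m$ and variance at most
$V\sum_xp_m(x)^2\le V\Lambda_m$. So $\Delta_m/\sqrt{\Lambda_m}$ has
variance at most $V$, while its mean tends to infinity by
\eqref{eq:diverge}. Chebyshev's inequality gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
As in \citet{Sh}, iid occupations of mean greater than one need no
variance assumption. For large $M$ the proof applies to
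$\min(\eta_0,M)$, and $\Delta_m$ is increasing in $\eta_0$.
\end{remark}

\begin{theorem}\label{thm:ergodic}
Let $P$ be the kernel of simple random walk on $\mathbb{Z}^d$, $d\ge1$.
Suppose that $\mathbf{P}$ is invariant and ergodic under translations,
with $\mu=\mathbf{E}[\eta_0(\zero)]\in(1,\infty)$. Then for
$\mathbf{P}$-almost every $\eta_0$ the system is nonfixating at every
vertex.
\end{theorem}

\begin{proof}
We adapt Riesz's proof of the mean ergodic theorem. Let
$(T_x\eta)(y)=\eta(x+y)$, and define a self-adjoint operator on
$L^2(\mathbf{P})$ by $Qf=\frac1{2d}\sum_{|e|=1}f\circ T_e$. Since
\[
\langle f,(I-Q)f\rangle=\frac1{4d}\sum_{|e|=1}\|f-f\circ T_e\|_2^2 ,
\]
ergodicity shows that the kernel of $I-Q$ consists of the constants.
Its range is therefore dense among the mean zero functions of $L^2$,
and hence among those of $L^1$. Given $\delta>0$, choose $f\in L^2$
with $\mathbf{E}|\eta_0(\zero)-\mu-(I-Q)f|\le\delta$, and put
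$F(x)=f(T_x\eta_0)$. By translation invariance,
\begin{equation}\label{eq:cobound}
\mathbf{E}\bigl|\eta_0(x)-\mu-(I-P)F(x)\bigr|\le\delta
\qquad\text{for all }x .
\end{equation}

The finitely supported function $(I-P)p_m$ sums to zero, is at most $1$
at the root, and is nonpositive elsewhere. So its $\ell^1$ norm is at
most $2$. Summing \eqref{eq:cobound} against $p_m$ and using the
symmetry of $P$, we get
\[
\mathbf{E}|\Omega_m-\mu\Lambda_m|
\le\delta\Lambda_m+\mathbf{E}\Bigl|\sum_xF(x)\,(I-P)p_m(x)\Bigr|
\le\delta\Lambda_m+2\,\mathbf{E}|f| .
\]
As $\Lambda_m\to\infty$ and $\delta$ is arbitrary,
$\Delta_m/\Lambda_m\to\mu-1>0$ in $L^1$. With \eqref{eq:diverge}, this
gives \eqref{eq:goal}.
\end{proof}

\section{Further Remarks and a Question}

\begin{enumerate}
\item The martingale has a meaning in terms of ghost walks. Start
independent chains from the points $Y_i(n)$, and let $W$ count those
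that hit $\zero$ before leaving $A$. Then $Z_n$ is the conditional mean
of $(1-\theta)^W$. This mean is an explicit product, which is why the
ghosts never have to be constructed.

\item Suppose that up to $k(x)\ge1$ particles may rest at $x$, a
variant suggested in \citet[Section~5]{Sh}. Theorem~\ref{thm:criterion}
remains true with $\Lambda_A=\sum_xk(x)p_A(x)$. The only change is that
the factor at $x$ in \eqref{eq:end} is raised to the power $k(x)$.

\item \citet{BPS} show that the divisible sandpile explodes on every
infinite connected graph of bounded degree when the masses are iid with
mean exactly one and positive finite variance. Is ARW nonfixating under
the same assumptions, for every sleep rate? In this case
$\Delta_m/\sqrt{\Lambda_m}$ is centered with bounded variance, so
\eqref{eq:goal} fails.
\end{enumerate}

\section{Appendix}

It remains to prove the fact about Markov chains behind
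\eqref{eq:diverge}. It is classical, being a consequence of Kac's
return time formula for the reversed chain. Compare
\citet[Lemma~4.1]{ST} for transient transitive graphs. We give a direct
proof.

\begin{lemma}\label{lem:hit}
Assume \eqref{eq:H}, and let $h(x)$ be the probability that the chain
started at $x$ ever hits $\zero$, with $h(\zero)=1$. Then
$\sum_xh(x)=\infty$.
\end{lemma}

\begin{proof}
The function $h-Ph$ vanishes off $\zero$, and its value at $\zero$ is
the probability $q$ of never returning to $\zero$. Suppose that
$\sum_xh(x)<\infty$. Since $\pi$ is bounded,
$\sum_x\pi(x)h(x)<\infty$, and stationarity gives
\[
\pi(\zero)\,q=\sum_x\pi(x)h(x)-\sum_x\pi(x)Ph(x)=0 .
\]
So the chain is recurrent. By irreducibility $h\equiv1$, which is not
summable on the infinite set $S$.
\end{proof}

\end{document}
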